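# Singularity interactions for the Hirota-Miwa equation: taishi in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taishi are strip-like singularities of two-dimensional lattice equations of KdV type, whose interactions have been observed to follow a Box & Ball rule. Willox, Grammaticos, Ramani and Tamizhmani asked whether this extends to the three-dimensional Hirota-Miwa equation. We prove that it does. Suppose that the initial data are arbitrary in a finite region, subject to one neutrality condition, and generic outside it. Then all but finitely many singular points lie on finitely many half-lines of constant weight, which run in four directions. This holds whatever cancellations occur in the region. When there are no cancellations, the interactions of these lines are described exactly by a lattice gas, whose rule passes to every reduction. As an application we show that the hungry KdV equations have taishi which obey the Box & Ball system with any number of colours.

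## 1. Introduction

Much of what is known about discrete integrability has been learnt from singularities. Singularity confinement was first observed [1] in the lattice KdV equation [2],

$$x_{n+1,m+1}-x_{n,m}=\frac1{x_{n+1,m}}-\frac1{x_{n,m+1}},\tag{1}$$

where an accidental zero of $x$ produces a finite patch of singular values. Um, Ramani, Grammaticos, Willox and Satsuma [3] found that (1) also has singularities of infinite extent. Among them are oblique lines of infinities, and strips along which $x_{n,m}x_{n,m+1}=1$, which they named *taishi*. Once a small parameter $\epsilon$ is introduced, both carry weights. On a line of weight $q$ one has $x\sim\epsilon^{-q}$, and on a strip of weight $W_m$ one has $x_{n,m}x_{n,m+1}-1\sim\epsilon^{W_m}$.

When strips cross a line their weights are redistributed. Think of row $m$ as a box containing $W_m$ balls, and let a carrier climb the rows. Whenever the carrier finds a non-empty row, it lifts one ball into the next row and resumes its search just above that one. This is a Box & Ball system [4, 5], and a line of weight $q$ acts as $2q$ carriers. The same rule was found for a modified KdV equation in [6], and for three more equations by Willox, Grammaticos, Ramani and Tamizhmani [7]. Depending on the equation, a line acts as $q$ or as $2q$ carriers.

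In these works the rule is inferred from examples. All the equations concerned are reductions of the Hirota-Miwa equation [8, 9]. The authors of [7] therefore asked whether the phenomenon exists on the three-dimensional lattice, and whether the bilinear formalism can explain its universality. We answer with three theorems.

- **Theorem 1** classifies the singularities of the Hirota-Miwa equation that issue from a finite region. Apart from a confined part, they consist of finitely many taishi, which in three dimensions are lines. The data in the region need not be generic.
- **Theorem 2** gives the symbolic dynamics of these lines in the absence of cancellations. The strips and the oblique lines of two-dimensional equations turn out to be projections of the same object.
- **Theorem 3** treats a family of scalar equations of arbitrary order whose first member is (1). Their taishi follow Takahashi's Box & Ball system with $M$ colours [10], and a line of weight $q$ acts as $(M+1)q$ carriers.

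Confinement of the elementary singularity of the Hirota-Miwa equation goes back to [11]. It is closely related to the Laurent property [12, 13]. Recurring singularities of periodic data are studied in [14, 15]. Our main tool is the domino formula of Kuo [16] and Speyer [17]. We also use the standard fact that the orders of subtraction-free expressions obey ultradiscrete equations [18, 19]; for the ultradiscrete Hirota-Miwa equation see [20]. The coloured Box & Ball system is a known ultradiscrete limit of a reduction of this equation [21]. There a lattice parameter is sent to a limit. Here the equation is fixed, and the automaton describes its singularities.

## 2. The Hirota-Miwa equation

We work on the lattice $\mathbb L$ of points $v=(i,j,t)\in\mathbb Z^3$ with $i+j+t$ even. It is generated by

$$u_1=(1,0,1),\quad u_2=(0,1,1),\quad u_3=(-1,0,1),\quad u_4=(0,-1,1),$$

with the single relation $u_1+u_3=u_2+u_4$. Indices are read modulo 4. A subscript $k$ on $\tau$, $T$, $Y$ or $Q$ denotes a shift by $u_k$. The Hirota-Miwa equation is

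$$\tau\,\tau_{13}=\tau_1\tau_3+\tau_2\tau_4 .\tag{2}$$

Its gauge-invariant variable $Y=\tau_2\tau_4/(\tau_1\tau_3)$ satisfies

$$Y\,Y_{13}=\frac{(1+Y_2)(1+Y_4)}{(1+1/Y_1)(1+1/Y_3)} .\tag{3}$$

Indeed, $YY_{13}$ is the product of the values of $\tau\tau_{13}$ at $v+u_2$ and $v+u_4$, divided by those at $v+u_1$ and $v+u_3$. One then uses $\tau\tau_{13}=\tau_1\tau_3(1+Y)$ in the numerator and $\tau\tau_{13}=\tau_2\tau_4(1+1/Y)$ in the denominator.

There is one initial value $y_p$ for each point $p=(i,j)\in\mathbb Z^2$. It is $Y(p,-1)$ if $i+j$ is odd and $Y(p,-2)$ if $i+j$ is even. We call $p$ odd or even accordingly.

All quantities are Laurent series in $\epsilon$ over a field of characteristic zero. We write $\nu$ for the order in $\epsilon$, and call a series of order zero a *unit*. As usual, $\epsilon$ is assumed to regularise the evolution, so that $Y$ is never exactly $0$ or $-1$.

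A point $v$ is *singular* if $Y(v)$ or $1+Y(v)$ is not a unit. A *taishi* of direction $u_k$ and weight $W>0$ is a half-line $v+\mathbb N u_k$ on which

$$\nu(Y)=(-1)^{k+1}W .$$

Along a taishi, equation (2) loses a term in the limit $\epsilon\to0$. For $k=1$, for instance, the ratio $\tau_3/\tau$ becomes constant along the line.

### Solutions in terms of dominoes

A *cell* is a unit square with corners in $\mathbb Z^2$. Each edge of $\mathbb Z^2$ is the middle line of one domino, and we give each domino a non-zero series as its *coefficient*. For $t\ge0$, the Aztec diamond $A(v)$ consists of the cells whose centres $(\xi,\eta)$ satisfy $|\xi-i|+|\eta-j|\le t$. Let $T(v)$ be the sum, over all domino tilings of $A(v)$, of the product of the coefficients. Put $T=1$ for $t=-1,0$.

The condensation formula ([16]; [17, Section 1.2] with all face variables equal to 1) states that, for $t\ge-1$,

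$$T\,T_{13}=w_2w_4\,T_1T_3+w_1w_3\,T_2T_4 .\tag{4}$$

Here $w_1,w_2,w_3,w_4$ are the coefficients of the leftmost, lowest, rightmost and highest dominoes of $A(v+u_1+u_3)$. The function $w_k$ is constant along $u_k$. Because $i+j+t$ is even, each domino occurs for exactly one $k$, which we call its *type*, and along exactly one line.

The computation that gave (3) shows that

$$Y=\frac{w_1w_3\,T_2T_4}{w_2w_4\,T_1T_3}\tag{5}$$

also solves (3), since the coefficients cancel. Let $H_p$ and $V_p$ be the products of the coefficients on the two horizontal and on the two vertical edges at $p$. Evaluating (5) at $t=-1$ and $t=0$, with $T(p,1)=H_p+V_p$ for odd $p$, shows that the initial values are

$$y_p=H_p/V_p .$$

These equations can be solved row by row for any prescribed $y_p$. So (5) is the general solution of (3). Our assumption on $Y$ means that no $T(v)$ is exactly zero.

### Localised data

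Fix a subfield $\mathbb F$ of the field of constants. A family of units is *generic* if their constant terms are algebraically independent over $\mathbb F$. The order of a polynomial in a generic family, with coefficients in $\mathbb F((\epsilon))$, is the least order of its coefficients. In particular, it does not depend on which generic family is used.

Let $\Omega=A(0,0,2R)$ with $R\ge1$. A domino is *special* if it is contained in $\Omega$, and *ordinary* otherwise. The data are **localised** if the special coefficients are arbitrary non-zero elements of $\mathbb F((\epsilon))$ and the ordinary ones form a generic family.

This covers all initial values $y_p$ which are arbitrary in $\mathbb F((\epsilon))$ at finitely many points, generic elsewhere, and *neutral*:

$$\sum_{p\ \rm odd}\nu(y_p)=\sum_{p\ \rm even}\nu(y_p).\tag{6}$$

To see this, choose $\Omega$ with the exceptional points in its interior. Take the other interior values to be constants and adjoin them to $\mathbb F$. Choose a tree joining all the interior points to one boundary point, and solve for the coefficients on its edges, starting from the leaves. Give the other special dominoes the coefficient 1. Each edge contributes equally to the two sides of (6), so the boundary point receives a unit.

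The $y_p$ at the non-interior points are now units times monomials in the ordinary coefficients. These monomials are multiplicatively independent: a relation would have opposite exponents at the two ends of every ordinary edge, and hence infinite support. So these $y_p$ are generic, as required.

**Theorem 1.** *For localised data there is a time $t_0$ with the following properties.*

*(a) Only finitely many singular points have $-1\le t<t_0$.*

*(b) The singular points with $t\ge t_0$ form finitely many disjoint taishi.*

*(c) Let $O_k$ be the total weight of those of direction $u_k$, and let $I_k$ be the sum of the orders of the coefficients of type $k$. Then*

$$O_k=I_k-f_\infty\qquad(k=1,2,3,4),$$

*where $f_\infty$ is the value taken by $\nu(T(0,0,t))$ for all large even $t$.*

The proof uses the coordinates

$$\ell_1=\tfrac12(t-i-j),\quad \ell_2=\tfrac12(t+i-j),\quad \ell_3=\tfrac12(t+i+j),\quad \ell_4=\tfrac12(t-i+j).$$

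They identify $\mathbb L$ with the integer vectors satisfying $\ell_1+\ell_3=\ell_2+\ell_4$, and both sums equal $t$. The step $u_k$ raises $\ell_{k+1}$ and $\ell_{k+2}$ by one and fixes the other two coordinates. The diamond $A(v)$ is given by

$$-2\ell_1\le\xi+\eta\le2\ell_3,\qquad -2\ell_4\le\xi-\eta\le2\ell_2 ,$$

and $\Omega$ corresponds to $\ell_1=\dots=\ell_4=R$.

**Lemma 1.** *For $t\ge0$, the order $f(v)=\nu(T(v))$ vanishes if some $\ell_k<-R$. There is a $C\ge R$ such that $f(v)$ depends only on the four numbers $\min(\ell_k,C)$.*

*Proof.* For $S\subset\Omega$, let $Z(S)\in\mathbb F((\epsilon))$ be the weighted sum over the tilings of $S$, with $Z(\emptyset)=1$. Let $\mathcal S(v)$ be the family of subsets $S$ of $\Omega\cap A(v)$ such that $A(v)\setminus S$ can be tiled by ordinary dominoes.

Regard $T(v)$ as a polynomial in the ordinary coefficients. A monomial specifies the ordinary dominoes of a tiling, and hence the set $S$ left uncovered by them. Its coefficient is $Z(S)$. Therefore

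$$f(v)=\min_{S\in\mathcal S(v)}\nu(Z(S)).\tag{7}$$

If some $\ell_k<-R$, then $A(v)$ misses $\Omega$ and $f(v)=0$. From now on let all $\ell_k\ge-R$.

The diamond $A(v+u_1)$ is obtained from $A(v)$ by adding one horizontal domino in each row. The new cells have $\xi+\eta>2\ell_3$ or $\xi-\eta>2\ell_2$. If $\ell_2,\ell_3\ge R$, they lie outside $\Omega$, and the added dominoes are ordinary. By symmetry,

$$\mathcal S(v)\subset\mathcal S(v+u_k)\qquad\text{whenever }\ \ell_{k+1},\ell_{k+2}\ge R .\tag{8}$$

Divide the points into finitely many classes according to the four values $\min(\ell_k,R)$. Let $v$ and $v'$ lie in one class, with $\ell_k(v)\le\ell_k(v')$ for all $k$. If $v\ne v'$, the relation $\ell_1+\ell_3=\ell_2+\ell_4$ shows that they differ in a coordinate of odd index and in one of even index. These two indices are adjacent modulo 4, so a single step $u_k$ raises both coordinates. Both are at least $R$, because the class is the same. Repeating this and using (8), we obtain $\mathcal S(v)\subset\mathcal S(v')$.

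Thus, for each class and each $S$, the points with $S\in\mathcal S(v)$ form an upward closed subset of the class. By Dickson's lemma [22], a subset of $\mathbb Z^4$ that is bounded below has finitely many minimal elements. There are finitely many classes and finitely many $S$. Choose $C\ge R$ larger than every coordinate of all these minimal elements. Then $\mathcal S(v)$ depends only on the numbers $\min(\ell_k,C)$, and by (7) so does $f(v)$. ∎

*Proof of Theorem 1.* Take $t_0=2C$. For $t<t_0$, the diamond $A(v+u_1+u_3)$ misses $\Omega$ for all but finitely many $v$. When it does, all the quantities in (4) are units. This proves (a).

If $t\ge2C$, one of $\ell_1,\ell_3$ and one of $\ell_2,\ell_4$ is at least $C$. So $v$ belongs to one of the regions

$$D_k=\{\ell_{k+1}\ge C,\ \ell_{k+2}\ge C\}.$$

A quarter turn permutes these regions and inverts $Y$, so it suffices to study $D_1$.

By Lemma 1, $f$ is a function $F(r,s)$ of $(r,s)=(\ell_4,\ell_1)$ on $D_1$. These two coordinates label the lines of direction $u_1$. In particular, $T_1$ has the same order as $T$, and $T_{13}$ has the same order as $T_3$. The dominoes giving $w_2,w_3,w_4$ are ordinary, because each contains a cell with $\xi+\eta=2\ell_3+2$ or $\xi-\eta=2\ell_2+2$. Hence

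$$1+Y=\frac{T\,T_{13}}{w_2w_4\,T_1T_3}$$

is a unit. It follows that $\nu(Y)\ge0$, and that $v$ is singular only if $\nu(Y)>0$. Writing $\omega(r,s)=\nu(w_1)$, we find from (5) that $\nu(Y)$ equals

$$W(r,s)=\omega(r,s)+F(r+1,s)+F(r,s+1)-F(r,s)-F(r+1,s+1).\tag{9}$$

This is constant along $u_1$.

The function $F$ vanishes if $r<-R$ or $s<-R$. It is independent of $r$ for $r\ge C$, and of $s$ for $s\ge C$. Also, $\omega$ vanishes unless $|r+1|,|s+1|\le R$. So $W$ vanishes unless $-R-1\le r,s<C$. The points with $t\geq 2C$ on these finitely many lines lie in $D_1$ and in no other $D_k$. This proves (b).

Summing (9) gives

$$\sum_{r'<r,\ s'<s}W(r',s')=\sum_{r'<r,\ s'<s}\omega(r',s')-F(r,s).\tag{10}$$

For $r=s=C$ this reads $O_1=I_1-F(C,C)$. Finally, $F(C,C)$ is the value of $f$ when all $\ell_k\ge C$. It is therefore the same for the four directions, and it equals $f_\infty$. ∎

Formulas (7) and (9) give the position and the weight of every outgoing taishi in terms of the finitely many orders $\nu(Z(S))$.

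**Corollary.** *Let the data be localised.*

*(i) If all coefficients have non-negative order, then $0\le f_\infty\le\min_kI_k$. If moreover some $I_k$ vanishes, then $O_k=I_k$ for all four directions.*

*(ii) If all the $y_p$ are units, there are only finitely many singular points.*

*Proof.* In (i) we have $f_\infty\ge0$ because $T$ is a polynomial in the coefficients, and $f_\infty\le I_k$ because $O_k\ge0$. In (ii), the construction following (6) gives coefficients which are all units. Then every $I_k$ vanishes, and so does every $O_k$. ∎

Part (ii) is a strong form of singularity confinement. One may impose any conditions on finitely many initial values that make $1+Y$ vanish, at any points and to any finite orders. As long as the $y_p$ remain units, the resulting singularity is confined.

## 3. The interactions of the Hirota-Miwa taishi

We now follow the lines through their collisions. Call a family of non-zero series *free of cancellation* if no non-zero polynomial with non-negative integer coefficients vanishes at its leading coefficients. This holds if the leading coefficients are algebraically independent, or if they are positive. It remains true when members of the family are repeated, as they are in periodic data.

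Let $a$ and $b$ be built from such a family by addition, multiplication and division. Their leading coefficients are ratios of values of such polynomials, so

$$\nu(a+b)=\min(\nu(a),\nu(b)).$$

If $Y$ is built in this way, (3) shows that $Q=\nu(Y)$ satisfies

$$Q+Q_{13}=Q_1^++Q_3^+-Q_2^--Q_4^-,\qquad Q^\pm=\max(\pm Q,0).\tag{11}$$

This equation is solved by a gas of balls of four types. Let $\alpha_k(v)$ be the number of balls of type $k$ at $v$. The balls keep their types and move as follows.

- At each site, form as many pairs as possible, each consisting of a ball of odd type and a ball of even type. The choice of pairs is arbitrary.
- An unpaired ball of type $k$ moves by $u_k$.
- A ball whose partner has type $l$ moves by $u_{l+2}$.

The *charge* at a site is $Q=\alpha_1-\alpha_2+\alpha_3-\alpha_4$. The number of pairs is $\mu=\min(\alpha_1+\alpha_3,\alpha_2+\alpha_4)$.

**Lemma 2.** *Let $u_1,\dots,u_4$ be elements of any abelian group with $u_1+u_3=u_2+u_4$. Then the charge of the gas satisfies (11).*

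*Proof.* We show that

$$Q(v)=\sum_{l}(-1)^{l+1}\alpha_l(v+u_l)\tag{12}$$

and

$$Q(v)=\sum_l(-1)^{l+1}(\alpha_l-\mu)(v-u_l).\tag{13}$$

For (12), consider the balls counted on the right. Those which were unpaired at their last move came from $v$, and they contribute $Q(v)$. Now take a pair of types $k,l$ at a site $v'$. Its first ball arrives at $v+u_k$ if $v'+u_{l+2}=v+u_k$. Its second ball arrives at $v+u_l$ if $v'+u_{k+2}=v+u_l$. These conditions are equivalent, so the contributions of paired balls cancel.

For (13), let $\rho_l$ be the number of paired balls of type $l$ at a site, so that $\rho_l+\rho_{l+2}=\mu$. The balls leaving the site by the step $u_l$ are the $\alpha_l-\rho_l$ unpaired balls of type $l$ and the $\rho_{l+2}$ partners of balls of type $l+2$. The partners have the parity opposite to that of $l$. The charge carried by this step is therefore $(-1)^{l+1}(\alpha_l-\mu)$, which gives (13).

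Adding (12) at $v$ and (13) at $v+u_1+u_3$, we obtain

$$Q+Q_{13}=\sum_l(-1)^{l+1}(\alpha_l+\alpha_{l+2}-\mu)(v+u_l).$$

This is (11), since $\alpha_1+\alpha_3-\mu=Q^+$ and $\alpha_2+\alpha_4-\mu=Q^-$. ∎

**Theorem 2.** *Suppose that the coefficients of the dominoes have non-negative orders and are free of cancellation. Place $\nu(w_k(v))$ balls of type $k$ at each site $v$ with $t=-1$, and let the gas evolve. Then $\nu(Y)$ equals the charge of the gas at every site with $t\ge-1$.*

*Proof.* For $t=-1$ this is (5). For $t=0$ we have $\nu(w_l(v))=\alpha_l(v-u_l)$. Also, (4) gives $\nu(T(v+u_l))=\mu(v-u_{l+2})$. Substituting these in (5) yields the right-hand side of (13). Thus the two functions agree for $t=-1$ and $t=0$. Both satisfy (11), so they agree for all later times. ∎

The data need not be localised or neutral here. Nor is the sign condition a restriction, since multiplying the four dominoes that cover a given cell by $\epsilon$ changes none of the $y_p$.

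A group of $W$ balls of one type, travelling alone, is a taishi of weight $W$. So taishi exist with every weight in each of the four directions. Those of directions $u_1$ and $u_3$ pass through each other unchanged, as do those of directions $u_2$ and $u_4$.

Suppose that taishi of directions $u_1$ and $u_2$ meet, with weights $W\ge W'$. The lighter one is displaced by

$$h=u_4-u_1=u_3-u_2=(-1,-1,0).$$

A part $W'$ of the heavier one is displaced by the same vector, and the remainder goes straight on. This is the three-dimensional form of the fission described in [3, 7]. In general, when only these two types are present, the rule reads

$$\alpha_k(v+u_k)=\alpha_k(v)-\mu(v)+\mu(v-h),\qquad \mu=\min(\alpha_1,\alpha_2),\quad k=1,2.\tag{14}$$

One recognises Lusztig's piecewise-linear transition map [23], which is known to solve the tetrahedron equation and to generate combinatorial $R$ matrices [24]. The gas with four types can be regarded as a particle form of the ultradiscrete limit of domino shuffling [25].

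Theorem 1 also tells us what cancellations do to this picture. For given orders of the coefficients, they can only increase $F$. By (10), the outgoing weight in any quadrant $\{r'<r,\ s'<s\}$ is then at most the weight predicted by the gas.

The inequality can be strict. Take an odd point $c$, and give the coefficient $\epsilon$ to the dominoes on the edges to its left and below it. These create two taishi of weight 1 which meet at $(c,-1)$. Let $B$ be the block of four cells around $c-(1,1)$. Give its four dominoes the coefficients $1,1,1,\epsilon-1$, so that $Z(B)=\epsilon$. Let all other special coefficients be 1.

Suppose that $A(v)$ contains $B$ and that the lower left cell of $B$ lies on its south-west side. Then every tiling either uses one of the two dominoes of coefficient $\epsilon$, or tiles $B$ by itself. With $s_0=\ell_1(c,-1)$, this gives $F(r,s_0+2)\ge1$ for large $r$. By (10) and the Corollary, the taishi of direction $u_1$ emerges with weight 1 on a line with $\ell_1\ge s_0+2$. The gas would put it at $\ell_1=s_0+1$. So the hypothesis on cancellations in Theorem 2 cannot be dropped.

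## 4. The hungry KdV equations

A two-dimensional reduction of (2) is obtained by mapping the $u_k$ to vectors of $\mathbb Z^2$ that satisfy the same relation. Lemma 2 applies to every such choice.

Suppose that $u_1$ becomes horizontal, while $u_2$ and $u_4$ acquire positive heights $b$ and $a$. The balls of type 1 then form horizontal strips, and a ball of type 2 is a carrier moving along an oblique line. The carrier inspects every $b$-th row. When it finds a ball, it raises the ball by $a$ rows and resumes its search $a+b$ rows higher. Its effect on the strips depends only on $a$ and $b$, and the rule of [3, 6, 7] is the case $a=b=1$.

We work out in full the reduction

$$u_1=(1,0),\quad u_2=(1,1),\quad u_3=(0,L),\quad u_4=(0,M),\qquad L=M+1,\quad M\ge1 .$$

Equation (2) becomes the bilinear hungry KdV equation (see [21]),

$$\tau_{n,m}\tau_{n+1,m+L}=\tau_{n+1,m}\tau_{n,m+L}+\tau_{n+1,m+1}\tau_{n,m+M}.$$

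The variable $x_{n,m}=\tau_{n,m}\tau_{n+1,m+1}/(\tau_{n+1,m}\tau_{n,m+1})$ satisfies

$$\prod_{j=1}^{M}x_{n+1,m+j}-\prod_{j=0}^{M-1}x_{n,m+j}=\frac1{x_{n+1,m}}-\frac1{x_{n,m+M}},\tag{15}$$

which is (1) when $M=1$. An equivalent form is

$$\frac{Y_{n+1,m}}{x_{n+1,m}}=\frac{Y_{n,m}}{x_{n,m+M}},\qquad 1+Y_{n,m}=x_{n,m}x_{n,m+1}\cdots x_{n,m+M}.\tag{16}$$

A taishi of (15) is thus a strip of $M+1$ rows on which the product of the values in each column is 1.

Every solution of (16) gives a solution of the reduced equation (3), because

$$\frac{Y_{n,m}\,Y_{n+1,m+L}}{Y_{n+1,m}\,Y_{n,m+L}}
=\frac{x_{n,m+M}}{x_{n,m+M+L}}\cdot\frac{x_{n+1,m+L}}{x_{n+1,m}}
=\frac{1+Y_{n,m+M}}{1+Y_{n,m+L}}\cdot\frac{1+Y_{n+1,m+1}}{1+Y_{n+1,m}} .$$

We solve (16) in the quadrant $n,m\ge0$. The data are the $Y_{0,m}$ in the first column and the $x_{n,m}$ in the rows $0\le m<M$. The evolution involves no subtraction. We prescribe the orders

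$$\nu(Y_{0,m})=W_m\ge0,\qquad \nu(x_{n,m})=-q_{n-m}\quad(0\le m<M).$$

We start low enough that $W_m=0$ for $m\le M$. The sequence $q_s$ has finite support, contained in $s\ge1$, and we require that

$$\gamma_s=q_s+q_{s-1}+\dots+q_{s-M}\ge0\quad\text{for all }s.$$

This allows any finite collection of lines of infinities, adjacent or not. For $M=1$ it also allows the alternating lines of infinities and zeros found in [3].

Let $K$ be the following operation on a sequence $W=(W_m)$. A carrier inspects the rows from the bottom upwards.

- If row $m$ is empty, it inspects row $m+1$ next.
- Otherwise it moves one ball from row $m$ to row $m+M$, and inspects row $m+M+1$ next.

**Theorem 3.** *Suppose that the data are free of cancellation. Then, for every $m$ and all sufficiently large $n$, the value $x_{n,m}$ is a unit and*

$$\nu(Y_{n,m})=(K^\Gamma W)_m,\qquad \Gamma=(M+1)\sum_sq_s .$$

*Proof.* We first find the orders in the lowest rows. Induction on $n$, and on $m$ for fixed $n$, shows from (16) that

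$$\nu(Y_{n,m})=-\gamma_{n-m},\qquad \nu(x_{n,m+M})=-q_{n-m-M}\qquad(0\le m\le M).$$

The inductive step uses $\gamma_{s+1}=\gamma_s+q_{s+1}-q_{s-M}$ and $\nu(1+Y)=\min(0,\nu(Y))$.

Equation (11) determines $\nu(Y)$ in the quadrant from these rows and the column $n=0$. By Lemma 2, it is enough to construct a gas with the same boundary values and to compute its charge for large $n$.

Note that $\Gamma=\sum_s\gamma_s$. Choose $s_1\le\dots\le s_\Gamma$ so that each value $s$ occurs $\gamma_s$ times. Extend $W$ by zero to negative $m$, and let carrier $a$ be the one that acts on $K^{a-1}W$. Let $\pi_a(m)$ be the number of balls it picks up in the rows below $m$. It inspects row $m$ exactly when $\pi_a(m)=\pi_a(m-M)$, and it never deposits a ball in a row that it inspects.

We claim that

$$\pi_a(m)\ge\pi_{a+1}(m)\quad\text{for all }m.\tag{17}$$

Suppose that this first fails at $m+1$. Then $\pi_a(m)=\pi_{a+1}(m)$, and carrier $a+1$ picks up a ball in row $m$ while carrier $a$ does not. Had carrier $a$ inspected that row, it would have found it empty and left it empty. So it did not inspect it, and

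$$\pi_a(m-M)<\pi_a(m)=\pi_{a+1}(m)=\pi_{a+1}(m-M).$$

This is an earlier failure, a contradiction.

By (17), the position

$$n_a(m)=m+s_a-L\,\pi_a(m)$$

is non-decreasing in $a$. Put a ball of type 2 at $(n_a(m),m)$ whenever carrier $a$ inspects row $m$. Put $(K^bW)_m$ balls of type 1 at $(n,m)$, where $b$ is the number of carriers with $n_a(m)<n$.

We check that these balls obey the rule of the gas. Suppose that $a<a'$ and $n_a(m)=n_{a'}(m)=n$. Then $\pi_a(m)=\pi_{a'}(m)$. If carrier $a'$ inspects row $m$, then

$$\pi_a(m-M)\ge\pi_{a'}(m-M)=\pi_a(m),$$

so carrier $a$ inspects it too. Thus, among the carriers with $n_a(m)=n$, those that inspect the row act before those that deposit in it. Together they pick up $\min(\alpha_1,\alpha_2)$ balls, which is the number of pairs at $(n,m)$.

A carrier that picks up nothing next appears at $(n+1,m+1)$, a step $u_2$. A carrier that picks up a ball next appears at $(n,m+L)$, a step $u_3$. The latter has $n_a(m+M)=n-1$, so its ball is first counted at $(n,m+M)$, a step $u_4$. The remaining balls of type 1 move by $u_1$. This is the rule of the gas.

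It remains to compare boundary values. In the rows $m\le M$ there are no balls of type 1 and $\pi_a=0$, so the charge is $-\gamma_{n-m}$. A carrier picks up balls only in rows $m\ge L$, and at least $L$ rows apart. Hence $L\pi_a(m)\le m$ and $n_a(m)\ge1$ for $m\ge0$. The charge at $(0,m)$ is therefore $W_m$.

So $\nu(Y)$ is the charge of this gas throughout the quadrant. For $n>m+s_\Gamma$ the charge is $(K^\Gamma W)_m\ge0$, and $1+Y_{n,m}$ is a unit. The $x_{n,m}$ with $m<M$ are units for large $n$. By (16), the same then holds in every row. ∎

The proof gives the orders everywhere in the interaction region. It also gives the displacement of the oblique lines. If $W$ has finite support, carrier $a$ leaves along the diagonal $n-m=s_a-L\pi_a(\infty)$.

To recognise the automaton, exchange the roles of rows and carriers. Regard the carriers as a line of boxes of capacity one. A box holds a ball of colour $m \bmod M$ from the moment it picks that ball up in row $m$ until it deposits it. Row $m$ now visits the boxes from left to right, with an initial load of $W_m$ balls. It empties each box that holds its own colour, drops a ball into each empty box if it has one, and ignores the other colours. Thus $M$ successive rows move the balls of the $M$ colours in turn. This is one time step of Takahashi's coloured Box & Ball system [10], with balls fed in from the left. In particular, the total weight in each residue class of rows modulo $M$ is conserved.

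For $M=2$, a line of weight 1 acts as three carriers. The diagrams below show its effect on a taishi of weight 2 and on two adjacent taishi of weight 1, with $m$ increasing upwards:

$$\begin{matrix}0\\0\\0\\0\\\mathbf2\end{matrix}\Rightarrow\begin{matrix}0\\0\\1\\0\\1\end{matrix}\Rightarrow\begin{matrix}0\\0\\2\\0\\0\end{matrix}\Rightarrow\begin{matrix}\mathbf1\\0\\\mathbf1\\0\\0\end{matrix}
\qquad\qquad\qquad
\begin{matrix}0\\0\\0\\\mathbf1\\\mathbf1\end{matrix}\Rightarrow\begin{matrix}0\\0\\1\\1\\0\end{matrix}\Rightarrow\begin{matrix}0\\1\\1\\0\\0\end{matrix}\Rightarrow\begin{matrix}\mathbf1\\\mathbf1\\0\\0\\0\end{matrix}$$

The first splits into two strips which are not adjacent. In the second, the two colours travel together and rise by three rows, whereas either strip alone would rise by six. Neither behaviour occurs for a single taishi of (1).

We can now explain the effective weights found in [7]. The number of carriers in an oblique line is the total order of the poles of $Y$ across it. An infinity of $x$ enters $M+1$ of the products in (16), which gives the factor 2 for equation (1). For the Levi-Yamilov KdV equation, with dependent variable $U$, the Miura transformation in [7] gives

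$$Y_{n,m}=\frac{U_{n,m}+U_{n,m+1}}{1-U_{n,m+1}} .$$

A line on which $U-1$ has order $q$ produces a single diagonal of poles of order $q$, so the factor is 1.

## 5. Discussion

The three kinds of singularities seen in two dimensions become two on the Hirota-Miwa lattice. From localised data there arise only confined singularities and taishi, and the taishi run in four equivalent directions. A reduction can project one of these directions onto the rows and another onto a diagonal. The first family then appears as the balls and the second as the carriers.

This accounts for the universality noticed in [7]. The rule of the gas depends only on the relation $u_1+u_3=u_2+u_4$, which every reduction inherits. The one-colour automaton is the simplest of its projections, and Theorem 3 shows that the automata with any number of colours occur as well.

Some questions remain open. The proof of Lemma 1 gives no bound on $C$, and hence none on the duration of the confined part. Data which violate the neutrality condition (6) are covered only when they are free of cancellation. The same restriction applies to the reductions, since their data are periodic in $\mathbb L$ and not localised. We have also not treated the vertical taishi of [3], or followed the Miura transformations to the modified KdV and sine-Gordon variables of [7]. Finally, the argument for Theorem 1 needs little more than a tiling formula in which each region can be enlarged by a fixed border. It would be interesting to try it on the discrete BKP equation.

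## References

[1] B. Grammaticos, A. Ramani and V. Papageorgiou, Do integrable mappings have the Painlevé property?, Phys. Rev. Lett. 67 (1991) 1825.

[2] R. Hirota, Nonlinear partial difference equations I, J. Phys. Soc. Japan 43 (1977) 1424.

[3] D. Um, A. Ramani, B. Grammaticos, R. Willox and J. Satsuma, On the singularities of the discrete Korteweg-deVries equation, J. Phys. A 54 (2021) 095201.

[4] D. Takahashi and J. Satsuma, A soliton cellular automaton, J. Phys. Soc. Japan 59 (1990) 3514.

[5] D. Takahashi and J. Matsukidaira, Box and ball system with a carrier and ultradiscrete modified KdV equation, J. Phys. A 30 (1997) L733.

[6] B. Grammaticos, T. Tamizhmani and R. Willox, On the singularity structure of a discrete modified-Korteweg-deVries equation, J. Phys. A 55 (2022) 265203.

[7] R. Willox, B. Grammaticos, A. Ramani and T. Tamizhmani, Singularity interactions for lattice equations: introducing the taishi, arXiv:2607.15670.

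[8] R. Hirota, Discrete analogue of a generalized Toda equation, J. Phys. Soc. Japan 50 (1981) 3785.

[9] T. Miwa, On Hirota's difference equations, Proc. Japan Acad. 58 (1982) 9.

[10] D. Takahashi, On some soliton systems defined by using boxes and balls, Proceedings of NOLTA '93 (1993) 555.

[11] A. Ramani, B. Grammaticos and J. Satsuma, Integrability of multidimensional discrete systems, Phys. Lett. A 169 (1992) 323.

[12] S. Fomin and A. Zelevinsky, The Laurent phenomenon, Adv. Appl. Math. 28 (2002) 119.

[13] M. Kanki, J. Mada and T. Tokihiro, Singularities of the discrete KdV equation and the Laurent property, arXiv:1311.0060.

[14] M. Glick, The Devron property, arXiv:1312.6881.

[15] N. C. Affolter, B. de Tilière and P. Melotti, The Schwarzian octahedron recurrence (dSKP equation) I: explicit solutions, arXiv:2208.00239.

[16] E. H. Kuo, Applications of graphical condensation for enumerating matchings and tilings, Theoret. Comput. Sci. 319 (2004) 29; arXiv:math/0304090.

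[17] D. E. Speyer, Perfect matchings and the octahedron recurrence, J. Algebraic Combin. 25 (2007) 309; arXiv:math/0402452.

[18] T. Tokihiro, D. Takahashi, J. Matsukidaira and J. Satsuma, From soliton equations to integrable cellular automata through a limiting procedure, Phys. Rev. Lett. 76 (1996) 3247.

[19] S. Matsutani, p-adic difference-difference Lotka-Volterra equation and ultra-discrete limit, arXiv:solv-int/9906011.

[20] A. Henriques and J. Kamnitzer, The octahedron recurrence and gl(n) crystals, arXiv:math/0408114.

[21] T. Tokihiro, D. Takahashi and J. Matsukidaira, Box and ball system as a realization of ultradiscrete nonautonomous KP equation, J. Phys. A 33 (2000) 607.

[22] L. E. Dickson, Finiteness of the odd perfect and primitive abundant numbers with n distinct prime factors, Amer. J. Math. 35 (1913) 413.

[23] G. Lusztig, Canonical bases arising from quantized enveloping algebras, J. Amer. Math. Soc. 3 (1990) 447.

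[24] A. Kuniba, Combinatorial Yang-Baxter maps arising from tetrahedron equation, arXiv:1509.02245.

[25] J. Propp, Generalized domino-shuffling, Theoret. Comput. Sci. 303 (2003) 267.
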